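\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Rankin-Selberg monoid and Poisson summation]{The summation formula for the Rankin-Selberg monoid via Poisson summation in the plane}
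\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a quaternion algebra $B$ over a number field, and let $M$ be the monoid of pairs of elements of $B$ with equal reduced norm. Getz proved an asymptotic summation formula for $M$ by the circle method, and deduced from it a functional equation for zeta integrals and a nonabelian trace formula. We give short proofs of all three theorems. Subtracting a convergent Eisenstein series from the theta series of $B^2$ leaves a bounded function on $\SL_2$. Pairing this function with the Poisson summation formula in two variables produces both the error term and the dual sum. The trace formula then follows without Rankin-Selberg theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functional equation of the standard $L$-function of $\GL_n$ comes from Poisson summation on the monoid of $n\times n$ matrices \cite{GJ}. Braverman and Kazhdan \cite{BK} predicted that other Langlands $L$-functions have summation formulae of their own. For the Rankin-Selberg $L$-function of $\GL_2\times\GL_2$ such a formula was found by Getz \cite{Get20}, who gave two applications of it. Our aim is to give a simpler proof of these three results, Theorems 1.1, 1.2 and 1.3 of \cite{Get20}. They appear below under the same numbers.

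Let $F$ be a number field with adele ring $\A$, and let $B$ be a quaternion algebra over $F$, possibly split, with reduced norm $\nu$. For $T=(T_1,T_2)$ put
$$
p(T):=\nu(T_1)-\nu(T_2),\qquad \omega(T):=\nu(T_1),\qquad \tr T:=\tr(T_1+T_2),
$$
the last trace being the reduced trace. The \textbf{Rankin-Selberg monoid} $M\subset B^2$ is the zero locus of $p$. We write $G$ for its unit group.

\subsection{The transforms}

Fix a nontrivial character $\psi$ of $F\backslash\A$. Let $\Phi=\Phi_0\otimes f$, where $\Phi_0\in\Sch(\A^2)$ and $f\in\Sch(B_\A^2)$ are arbitrary Schwartz functions. Put $\Phi^{\sw}(x,y,T):=\Phi(y,x,T)$ and, for $\re(s)>1$,
\begin{align}\label{def:I}
\II(\Phi,s)(\gamma):=\int_{\A^\times}\int_{B_\A^2}\Phi\left(\frac{p(T)}{t},t,T\right)\psi\left(\frac{\tr\gamma T}{t}\right)dT\,|t|^s\,d^\times t .
\end{align}
We will see that for $\gamma\in G(\A)M(F)G(\A)$ this extends meromorphically to $\re(s)>-4$. Let $\zeta$ be the Dedekind zeta function of $F$, let $\kappa:=\Res_{s=1}\zeta(s)$, and define
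$$
\II(\Phi)(\gamma):=\kappa^{-1}\Res_{s=-3}\II(\Phi,s)(\gamma),\qquad
\II_{-1}(\Phi)(0):=\kappa^{-1}\Res_{s=-1}\II(\Phi,s)(0).
$$
Finally set
$$
\alpha:=\int_\A\Phi_0(0,t)\,dt,\qquad \beta:=\int_\A\Phi_0(t,0)\,dt .
$$
We call $\Phi$ \textbf{standard} if $\alpha=1$ and $\beta=0$. This covers the ``standard assumptions'' of \cite{Get20}. There $\kappa$ and $\alpha$ both carry an extra factor $\Gamma_{F_\infty}(1)$, which amounts to rescaling $\Phi_0$.

\subsection{The asymptotic formula}

For $X>0$ let $\Delta(X)$ be the idele with components $X^{1/[F:\QQ]}$ at the infinite places and $1$ at the finite places. Thus $|\Delta(X)|=X$.

\begin{thm}\label{thm:asymp}
The sums of $\II(\Phi)$ and of $\II(\Phi^{\sw})$ over $M(F)$ converge absolutely. For $X\geq1$ one has
\begin{align*}
(\alpha-\beta)\sum_{\gamma\in M(F)}f\left(\frac{\gamma}{\Delta(\sqrt X)}\right)
&=X^3\big(\II_{-1}(\Phi)(0)-\II_{-1}(\Phi^{\sw})(0)\big)\\
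&\quad+X^2\sum_{\gamma\in M(F)}\big(\II(\Phi)(\gamma)-\II(\Phi^{\sw})(\gamma)\big)+O_\Phi(X^{3/2}).
\end{align*}
\end{thm}

In \cite{Get20} the function $\Phi$ is standard and the error is $O(X^{3/2+\varepsilon})$.

\subsection{Zeta integrals}

In the two applications $B$ is a division algebra. Let $A_G<G(\A)$ be the group of scalars $\Delta(X)$. Then $[G]:=A_GG(F)\backslash G(\A)$ is compact. For a function $\varphi$ on $[G]$ put $g^\vee:=\omega(g)^{-1}g$, $\varphi^\vee(g):=\varphi(g^\vee)$ and
$$
Z(\II(\Phi),s,\varphi):=\int_{G(\A)}\II(\Phi)(g)\,|\omega(g)|^{s+1}\varphi(g)\,dg .
$$

\begin{thm}\label{thm:zeta}
Let $\varphi$ be a smooth vector in an infinite-dimensional automorphic representation of $A_G\backslash G(\A)$. Then $Z(\II(\Phi),s,\varphi)$ and $Z(\II(\Phi^{\sw}),s,\varphi^\vee)$ converge for $\re(s)>3$, extend meromorphically to $\CC$, and satisfy
$$
Z(\II(\Phi),s,\varphi)=Z(\II(\Phi^{\sw}),1-s,\varphi^\vee).
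$$
There is a constant $c=c(f,\varphi)$ such that $Z(\II(\Phi),s,\varphi)-c\left(\frac{\alpha}{s-1}-\frac{\beta}{s}\right)$ is entire. In particular, for standard $\Phi$ the only possible pole is a simple one at $s=1$.
\end{thm}

So the pole at $s=0$ is absent in \cite{Get20} because $\beta=0$. This is one of the two explanations proposed there.

\subsection{The trace formula}\label{ssec:ntf}

Suppose that $F/F_0$ is Galois with group $\langle\iota,\tau\rangle$, and that the division algebra $B$ is the base change of a quaternion algebra over $F_0$. Let $G_0\leq\mathrm{Res}_{F/F_0}G$ be the subgroup on which $\omega$ takes values in $\mathbb{G}_{m,F_0}$. It has the automorphism $\theta(g_1,g_2):=(\iota(g_1),\tau(g_2))$. For $\gamma\in G(F)$ let $G_{0\gamma}$ be the group of $g\in G_0$ with $g^{-1}\gamma\theta(g)=\gamma$, and put
$$
\mathrm{TO}_\gamma(\II(\Phi)):=\int_{G_{0\gamma}(\A_{F_0})\backslash G_0(\A_{F_0})}\II(\Phi)(g^{-1}\gamma\theta(g))\,dg .
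$$
Both $G_0$ and $G_{0\gamma}$ are reductive and anisotropic modulo the scalars. Hence $[G_0]:=A_GG_0(F_0)\backslash G_0(\A_{F_0})$ and the analogous quotients $[G_{0\gamma}]$ are compact.

Choose an order $\OO_B\subset B$, and a finite set $S$ of places containing the infinite ones such that $\OO_{B,v}\cong M_2(\OO_v)$ for $v\notin S$. Assume that
\begin{align}\label{f:shape}
f=f_S\otimes\one_{(\widehat\OO_B^S)^2},\qquad f_S|_{M(F_S)}\in C_c^\infty(G(F_S)),
\end{align}
and let $f^\circ:=f_S\otimes\one_{G(\widehat\OO^S)}\in C_c^\infty(G(\A))$. For an automorphic representation $\pi$ of $A_G\backslash G(\A)$ write $\pi_s:=\pi\otimes|\omega|^s$ and
$$
K_{\pi_s(f^\circ)}(g_1,g_2):=\sum_\varphi\big(\pi_s(f^\circ)\varphi\big)(g_1)\,\overline{\varphi(g_2)},
$$
where $\varphi$ runs over an orthonormal basis of the $\pi$-isotypic part of $L^2([G])$. Let $\rho$ be the four-dimensional tensor product representation of the dual group of $G$. The \textbf{nonabelian trace} is
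$$
\mathrm{ntr}\,\pi(f^\circ):=\frac{\Res_{s=1}L^S(s,\pi,\rho)}{\zeta^S(2)}\int_{[G_0]}K_{\pi_2(f^\circ)}(\theta(g),g)\,dg,
$$
understood to be $0$ if $\pi$ is ramified outside $S$. We prove in \S\ref{sec:kernel} that the residue exists.

\begin{thm}\label{thm:ntf}
If $\Phi$ is standard and $f$ satisfies \eqref{f:shape}, then
\begin{align*}
\sum_\pi\mathrm{ntr}\,\pi(f^\circ)&=\mathrm{meas}([G_0])\big(\II(\Phi)(0)-\II(\Phi^{\sw})(0)\big)\\
&\quad+\sum_\gamma\mathrm{meas}([G_{0\gamma}])\big(\mathrm{TO}_\gamma(\II(\Phi))-\mathrm{TO}_\gamma(\II(\Phi^{\sw}))\big).
\end{align*}
Here $\pi$ runs over the automorphic representations of $A_G\backslash G(\A)$ up to isomorphism, and $\gamma$ over $G(F)$ modulo $\theta$-conjugation by $G_0(F_0)$. The sums converge absolutely.
\end{thm}

\begin{rem}
Two conventions differ from those printed in the introduction of \cite{Get20}. In both we follow \S5 of that paper instead.

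First, the kernel is evaluated there at $(g,\theta(g))$. By \eqref{equiv} below, or by \cite[Theorem 5.1]{Get20}, that order goes with orbital integrals twisted by $\theta^{-1}$. Our proof gives that version as well.

Second, we give $A_G$ the measure $d|\omega|/|\omega|$, which is the one required by the spectral expansion in \cite[\S5]{Get20}. It is twice the measure transported from $dX/X$ by $\Delta$.
\end{rem}

\subsection{The method and earlier work}

In \cite{Get20}, Theorem \ref{thm:asymp} is imported from \cite{Get18}, which refines the $\delta$-symbol method of \cite{DFI,HB}. That proof twists \eqref{def:I} by all Hecke characters, estimates it by stationary phase uniformly in $\gamma$ and in the analytic conductor, and shifts a contour. The passage to Theorem \ref{thm:ntf} in \cite{Get20} uses $L$-packets for $G$, the Jacquet-Langlands correspondence, Rankin-Selberg theory, and preconvexity bounds over the whole spectrum.

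None of these steps is needed here. We use one bounded function $U_f$ on $\SL_2(F)\backslash\SL_2(\A)$ and one identity, Lemma \ref{lem:poisson}, which is Poisson summation on $F^2$. Applied once, the identity shows that the coefficient of $X^2$ is the mean of $U_f$ and bounds the error. Applied again, it turns that mean into the dual sum. For the trace formula we let $X\to\infty$ before expanding spectrally. The limit is a smooth function on a compact manifold, so its expansion converges, and no estimate uniform in $\pi$ is required. The background results used for Theorem \ref{thm:asymp} are stated in \S\ref{sec:notation}.

The closest earlier work is Getz's later paper \cite{Get25}; see also \cite{Hsu}. It proves an exact summation formula for quadrics by computing Arthur-truncated theta integrals inductively along a tower of smaller quadrics, and applies it to point counting over $\QQ$. The integral in Proposition \ref{prop:I}(1), the relation between $\sw$ and the symplectic Fourier transform, and the use of a Tate integral at the origin are all found there. Our argument needs neither the truncation nor the tower.

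The other ingredients have classical sources. Lemma \ref{lem:poisson} is the Siegel-Weil computation of the volume of $\SL_2$ \cite{WeilAdeles} with a weight inserted, as in the Rankin-Selberg method. For regularization by subtracting an Eisenstein series see \cite{ZagRS}. Theta sums on horocycles were applied to quadratic forms by Marklof \cite{Mar}, among others. Proposition \ref{prop:horo} is an adelic form of the equidistribution theorem of Zagier and Sarnak \cite{ZagEis,Sar}. See \cite{Est} for number fields, and \cite{Ver} for its connection with counting primitive lattice points.

\subsection{Outline of the paper}

In \S\ref{sec:horo} we prove the basic identity and the equidistribution of horocycles. These are applied to $U_f$ in \S\ref{sec:theta}. The proof of Theorem \ref{thm:asymp} is completed in \S\ref{sec:dual}, where the transforms are evaluated. Theorem \ref{thm:zeta} is proved in \S\ref{sec:zeta}, and Theorem \ref{thm:ntf} in \S\S\ref{sec:kernel}--\ref{sec:ntf}.

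\section{Notation}\label{sec:notation}

\subsection{Measures and Schwartz functions}

Additive measures are self-dual with respect to $\psi$. Let $\zeta_v(s):=(1-q_v^{-s})^{-1}$ for finite $v$ and $\zeta_v:=1$ for infinite $v$, and put $d^\times t:=\prod_v\zeta_v(1)\,dt_v/|t_v|_v$. The letter $\Sigma$ denotes a sufficiently large finite set of places. It contains the infinite places and those where the conductor of $\psi$ is not $\OO_v$. Subscripts and superscripts $\Sigma$ indicate products over $v\in\Sigma$ and $v\notin\Sigma$.

When $B$ is a division algebra we identify $[G]$ with $G(F)\backslash G(\A)^1$, where $G(\A)^1:=\ker|\omega|$. We give $G(\A)=A_G\times G(\A)^1$ the product measure, and $G(\OO_v)$ measure $1$ for $v\notin S$.

The space $\Sch(\A^n)$ is a union of Fr\'echet spaces $\Sch(F_\infty^n)\otimes E$ with $\dim E<\infty$. A subset is \textbf{bounded} if it is bounded in one of them. For $u$ in a bounded set and $A\geq n$,
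\begin{align}\label{lattice}
\sum_{\xi\in F^n-0}|u(a\xi)|\ll_A|a|^{-A}\qquad(a\in\A^\times).
\end{align}
Indeed, the norm one idele class group is compact, so we may take $a=\Delta(X)$. The sum then runs over the nonzero points of a dilated lattice in $F_\infty^n$.

We recall from Tate's thesis \cite{Tate} that for $u\in\Sch(\A)$ the integral $\int u(t)|t|^zd^\times t$ converges absolutely for $\re(z)>1$. It extends meromorphically, with at most simple poles at $0$ and $1$, and its residue at $0$ is $-\kappa u(0)$. It is unchanged if we replace $u$ by its Fourier transform and $z$ by $1-z$. Away from the poles it is bounded locally uniformly in $z$, for $u$ in a bounded set.

\subsection{The group $\SL_2$}

Write $[\SL_2]:=\SL_2(F)\backslash\SL_2(\A)$ and
$$
n(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
m(a):=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad
w:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad e:=(0,1).
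$$
Let $N$ be the group of the $n(x)$, and let $K=\prod_vK_v$ be the usual maximal compact subgroup. Reduction theory \cite{Borel} provides a compact set $\Omega$ with
\begin{align}\label{siegel}
\SL_2(\A)=\SL_2(F)\,\{m(\Delta(X)):X\geq1\}\,\Omega .
\end{align}

The map $h\mapsto eh$ identifies $N(\A)\backslash\SL_2(\A)$ with the set $Y$ of $y\in\A^2$ that are nonzero at every place and primitive at almost every place. As $\sum_vq_v^{-2}<\infty$, the complement of $Y$ in $\A^2$ has measure zero. We give $Y$ the measure of $\A^2$. Together with $dx$ on $N(\A)$ this fixes a Haar measure on $\SL_2(\A)$.

Every $y\in Y$ has the form $tek$ with $t\in\A^\times$ and $k\in K$, and we put $\|y\|:=|t|$. This height is a product of local heights. The integral $\int_{F_v}\|(1,x)\|_v^{-z}dx$ converges for $\re(z)>1$, and summing a geometric series gives
\begin{align}\label{GK}
\int_{F_v}\|(1,x)\|_v^{-z}\,dx=\frac{\zeta_v(z-1)}{\zeta_v(z)}\qquad(v\notin\Sigma).
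\end{align}
Hence $\int_\A\|(1,x)\|^{-z}dx$ converges for $\re(z)>2$.

For $\phi\in\Sch(\A^2)$ we use the symplectic Fourier transform
$$
\widehat\phi(t,u):=\int_{\A^2}\phi(t',u')\,\psi(tu'-ut')\,dt'du'.
$$
It is an involution, and it commutes with the right action of $\SL_2(\A)$.

\subsection{The Weil representation}

The form $p$ is split of dimension $8$. Let $\langle T,T'\rangle:=p(T+T')-p(T)-p(T')$. By \cite{Weil} there is a smooth representation $r$ of $\SL_2(\A)$ on $\Sch(B_\A^2)$ with
\begin{gather*}
r(n(x))f(T)=\psi(xp(T))f(T),\qquad r(m(a))f(T)=|a|^4f(aT),\\
r(w)f(T)=\int_{B_\A^2}f(T')\,\psi(-\langle T,T'\rangle)\,dT',
\end{gather*}
and $h\mapsto\sum_{T\in B^2}r(h)f(T)$ is left invariant under $\SL_2(F)$.

The Dixmier-Malliavin lemma \cite{DM} says that a smooth vector in a Fr\'echet representation of a Lie group is a finite sum of vectors obtained by applying compactly supported smooth functions to smooth vectors. Thus every $f$ is a finite sum of functions $r(\eta)f'$ with $\eta\in C_c^\infty(\SL_2(\A))$ and $f'\in\Sch(B_\A^2)$.

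\section{Preliminaries on horocycles}\label{sec:horo}

In this section $U$ is a bounded continuous function on $[\SL_2]$. Its constant term is the bounded function on $Y$ given by
$$
U_N(eh):=\int_{F\backslash\A}U(n(x)h)\,dx .
$$

\begin{lem}\label{lem:poisson}
The space $[\SL_2]$ has measure $1$, and for $\phi\in\Sch(\A^2)$ one has
$$
\int_YU_N\,\phi-\int_YU_N\,\widehat\phi=\big(\widehat\phi(0)-\phi(0)\big)\int_{[\SL_2]}U .
$$
\end{lem}

\begin{proof}
Poisson summation gives
$$
\sum_{\xi\in F^2-0}\phi(\xi h)-\sum_{\xi\in F^2-0}\widehat\phi(\xi h)=\widehat\phi(0)-\phi(0).
$$
Multiply by $U(h)$ and integrate over $[\SL_2]$. Since $F^2-0=N(F)\backslash\SL_2(F)$, the two sums unfold to the two integrals over $Y$, which converge absolutely. The case $U=1$ gives the measure.
\end{proof}

\begin{prop}\label{prop:horo}
Let $\eta\in C_c^\infty(\SL_2(\A))$ and $U'(h):=\int\eta(h')U(hh')\,dh'$. For ideles $a$ with $|a|\leq1$,
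$$
U'_N(a^{-1}e)=\int_{[\SL_2]}U'+O_{U,\eta}(|a|).
$$
\end{prop}

\begin{proof}
After subtracting a constant we may assume that $U$, and hence $U'$, has integral $0$. Put $\eta_N(eh):=\int_\A\eta(n(x)h)\,dx$. Since $e\,m(a)=a^{-1}e$,
\begin{align}\label{smoothed}
U'_N(a^{-1}e)=\int_Y\eta_N(y)\,U_N(a^{-1}y)\,dy=|a|^2\int_Y\eta_N(ay)\,U_N(y)\,dy .
\end{align}

Choose $\Sigma$ with $\eta=\eta_\Sigma\otimes\one_{K^\Sigma}$. Then $\eta_N$ is the product of a function $\phi_\Sigma\in C_c^\infty(F_\Sigma^2)$ and the functions $\one_{\OO_v^2}-\one_{\varpi_v\OO_v^2}$ for $v\notin\Sigma$, where $\varpi_v$ is a uniformizer. Put $\phi:=\phi_\Sigma\otimes\prod_{v\notin\Sigma}\one_{\OO_v^2}\in\Sch(\A^2)$. Expanding the product gives
$$
\eta_N(y)=\sum_d\pm\,\phi(y/d)\qquad(y\in Y),
$$
where the idele $d$ runs over the finite products of distinct $\varpi_v$ with $v\notin\Sigma$.

For any idele $b$, the function $\phi(b\,\cdot)$ has $L^1$-norm $|b|^{-2}\|\phi\|_1$, and its Fourier transform has $L^1$-norm $\|\widehat\phi\|_1$. By Lemma \ref{lem:poisson} the two have the same integral against $U_N$. Therefore
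$$
\int_Y\phi(by)\,U_N(y)\,dy\ll\min(|b|^{-2},1).
$$
Take $b=a/d$ and sum over $d$; the interchange with the integral is allowed because $\sum_d|d|^2<\infty$. The numbers $|d|^{-1}$ are the norms of distinct integral ideals, so $O(x)$ of them are at most $x$. Thus \eqref{smoothed} is
$$
\ll|a|^2\sum_d\min\big(|d|^2|a|^{-2},1\big)\ll|a|. \qedhere
$$
\end{proof}

\section{A bounded theta function}\label{sec:theta}

Put $\gamma^*:=(-\overline\gamma_1,\overline\gamma_2)$, where the bar is the canonical involution. Then $p(\gamma^*)=p(\gamma)$ and $-\langle\gamma^*,T\rangle=\tr\gamma T$. For $\gamma\in M(\A)$ the rule
$$
f_\gamma(eh):=r(h)f(\gamma^*)
$$
defines a function on $Y$, because $p(\gamma^*)=0$. Since $e\,m(t^{-1})=te$ and $e\,w\,n(x)=(1,x)$, it satisfies
\begin{align}\label{fgamma}
f_\gamma(ty)=|t|^{-4}f_{\gamma/t}(y),\qquad f_\gamma(1,x)=\int_{B_\A^2}f(T)\,\psi(xp(T)+\tr\gamma T)\,dT .
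\end{align}
In particular $f_0(ty)=|t|^{-4}f_0(y)$, and so $f_0(y)\ll\|y\|^{-4}$.

For a function $W$ on $Y$ put $\Rad W(eh):=\int_\A W((1,x)h)\,dx$. A change of variables shows that
\begin{align}\label{radon}
\Rad W(teh)=|t|^{-1}\int_\A W((t^{-1},u)h)\,du .
\end{align}
The integral $\Rad f_0$ converges absolutely by \eqref{GK}. By \eqref{radon} we have $\Rad f_0(ty)=|t|^2\Rad f_0(y)$ and $\Rad|f_0|(y)\ll\|y\|^2$.

We now subtract from the theta series its Eisenstein series:
$$
U_f(h):=\sum_{T\in B^2}r(h)f(T)-\sum_{\xi\in F^\times\backslash(F^2-0)}f_0(\xi h).
$$

\begin{lem}\label{lem:bounded}
The series converge absolutely, and $U_f$ is a continuous function on $[\SL_2]$ that is bounded, uniformly for $f$ in a bounded set. Moreover
\begin{align}\label{constant}
(U_f)_N=\sum_{\gamma\in M(F)-0}f_\gamma-\Rad f_0 .
\end{align}
\end{lem}

\begin{proof}
We have $U_f(hh')=U_{r(h')f}(h)$. By \eqref{siegel} it therefore suffices to bound $U_f(m(a))$ for $a=\Delta(X)$ with $X\geq1$, and $f$ in a bounded set. The lines in $F^2$ are represented by $e$ and the vectors $(1,b)$ with $b\in F$. The term $\xi=e$ cancels the term $T=0$, which leaves
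$$
U_f(m(a))=|a|^4\sum_{T\neq0}f(aT)-\sum_{b\in F}f_0(a,b/a).
$$

The first term is $O(|a|^{-4})$ by \eqref{lattice}. For the second, let $x$ range over a relatively compact fundamental domain for $F\backslash\A$. Then $n(x/a^2)$ stays in a compact set, so $\|(a,b/a)\|\asymp\|(a,(b+x)/a)\|$. Averaging over $x$ gives
$$
\sum_{b\in F}\|(a,b/a)\|^{-4}\ll\int_\A\|(a,x/a)\|^{-4}dx=|a|^{-2}\int_\A\|(1,x)\|^{-4}dx\ll1 .
$$
This proves the bound, and also locally uniform absolute convergence.

For \eqref{constant}, integrate $U_f(n(x)h)$ term by term. In the theta series only the terms with $p(T)=0$ survive, and the Eisenstein series contributes $f_0+\Rad f_0$.
\end{proof}

We obtain two continuous linear forms on $\Sch(B_\A^2)$:
$$
\Sing(f):=\Rad f_0(e)=\int_\A f_0(1,x)\,dx,\qquad J(f):=\int_{[\SL_2]}U_f .
$$
The second is invariant under $r$. In particular
\begin{align}\label{homog}
J(f(a\,\cdot))=|a|^{-4}J(f)\qquad(a\in\A^\times).
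\end{align}

\begin{prop}\label{prop:count}
Uniformly for $X\geq1$ and $f$ in a bounded set,
$$
\sum_{\gamma\in M(F)}f\left(\frac{\gamma}{\Delta(\sqrt X)}\right)=\Sing(f)X^3+J(f)X^2+O(X^{3/2}).
$$
\end{prop}

\begin{proof}
Write $f$ as a finite sum of functions $r(\eta)f'$. Then $U_f$ is a finite sum of functions $U'$ as in Proposition \ref{prop:horo}, with $U=U_{f'}$. Evaluating \eqref{constant} at $a^{-1}e$ we find
$$
|a|^4\sum_{\gamma\in M(F)-0}f(a\gamma)-|a|^{-2}\Sing(f)=J(f)+O_f(|a|).
$$
Taking $a=\Delta(\sqrt X)^{-1}$ proves the formula for each $f$. The errors divided by $X^{3/2}$ form a pointwise bounded family of continuous linear forms in $f$, so uniformity follows from the Banach-Steinhaus theorem.
\end{proof}

\section{The dual sum}\label{sec:dual}

It remains to express $\Sing(f)$ and $J(f)$ through the transforms $\II$. Put
$$
\phi(t,u):=\int_\A\Phi_0(x,t)\,\psi(-ux)\,dx .
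$$
By Fourier inversion, replacing $\Phi$ by $\Phi^{\sw}$ replaces $\phi$ by $\widehat\phi$. In particular $\phi(0)=\beta$ and $\widehat\phi(0)=\alpha$.

\begin{prop}\label{prop:I}
For $\gamma\in G(\A)M(F)G(\A)$ the function $\II(\Phi,s)(\gamma)$ extends meromorphically to $\re(s)>-4$. One has
\begin{enumerate}
\item $\II(\Phi)(\gamma)=\int_Y\phi\,f_\gamma$ if $\gamma\neq0$,
\item $\II(\Phi)(0)=\int_Y\widehat\phi\;\Rad f_0$,
\item $\II_{-1}(\Phi)(0)=-\phi(0)\,\Sing(f)$.
\end{enumerate}
\end{prop}

We use polar coordinates on $Y$. For a function $W$ on $Y$ write
$$
W^{(z)}(y):=\int_{\A^\times}W(ty)\,|t|^z\,d^\times t,
$$
so that $W^{(z)}(ty)=|t|^{-z}W^{(z)}(y)$. If $W$ is right $K^\Sigma$-invariant, and either nonnegative or integrable, then
\begin{align}\label{polar}
\int_YW=c_\Sigma\int_{F_\Sigma}W^{(2)}(1,x)\,dx,\qquad c_\Sigma:=\frac{1}{\zeta_\Sigma(1)\zeta^\Sigma(2)} .
\end{align}
Indeed, for $v\in\Sigma$ the substitution $y=(t,tx)$ gives $dy=\zeta_v(1)^{-1}|t|^2d^\times t\,dx$. For $v\notin\Sigma$ the $K_v$-orbit of $(t,0)$ has measure $\zeta_v(2)^{-1}|t|^2$, while $t\OO_v^\times$ has measure $1$.

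\begin{proof}[Proof of Proposition \ref{prop:I}]
Let $W:=\phi f_\gamma$ and $z:=s+5$. Take $\Sigma$ so large that $K^\Sigma$ fixes $\phi$ and $f$. For $k\in K$,
$$
W^{(z)}(ek)=\int_{\A^\times}\phi(tek)\;r(k)f(\gamma^*/t)\;|t|^{z-4}\,d^\times t .
$$
The second factor is bounded, so this converges absolutely for $\re(z)>5$. If $\gamma\neq0$, the second factor is a Schwartz function of $1/t$ and the first is bounded. The integral then also converges absolutely for $\re(z)<3$, and hence for all $z$. If $\gamma=0$ it is $f_0(ek)$ times a Tate integral at $z-4$. In both cases $W^{(z)}$ is holomorphic for $z\neq4,5$, and there $W^{(z)}(y)\ll\|y\|^{-\re(z)}$ locally uniformly in $z$.

Fourier inversion gives $\Phi_0(p(T)/t,t)=|t|\int_\A\phi(t,tx)\psi(xp(T))\,dx$. By \eqref{fgamma}, the inner integral in \eqref{def:I} is therefore $|t|^5\int_\A W(t,tx)\,dx$. Using Fubini's theorem and then \eqref{GK}, we get for $\re(s)>1$
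\begin{align}\label{cont}
\II(\Phi,s)(\gamma)=\int_\A W^{(z)}(1,x)\,dx=\frac{\zeta^\Sigma(z-1)}{\zeta^\Sigma(z)}\int_{F_\Sigma}W^{(z)}(1,x)\,dx .
\end{align}
The integral over $\A$ converges for $\re(z)>2$, and the integral over $F_\Sigma$ for $\re(z)>1$. This gives the continuation.

For $\gamma=0$ the residue of $W^{(z)}$ at $z=4$ is $-\kappa\phi(0)f_0$, which proves (3). The quotient of zeta functions in \eqref{cont} has residue $\kappa c_\Sigma$ at $z=2$. So for every $\gamma$
\begin{align}\label{residue}
\II(\Phi)(\gamma)=c_\Sigma\int_{F_\Sigma}W^{(2)}(1,x)\,dx .
\end{align}
For $\gamma\neq0$ this is (1), by \eqref{polar}.

For $\gamma=0$ we apply Tate's functional equation. The Fourier transform of $t\mapsto\phi(teh)$ is $t\mapsto\int_\A\widehat\phi((t,u)h)\,du$. Hence
$$
W^{(2)}(eh)=f_0(eh)\int_{\A^\times}\int_\A\widehat\phi((t,u)h)\,du\;|t|^3\,d^\times t=\big(f_0\,\Rad\widehat\phi\big)^{(2)}(eh),
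$$
where the second equality follows from \eqref{radon} and the substitution $t\mapsto t^{-1}$. Now \eqref{residue} and \eqref{polar} give
$$
\II(\Phi)(0)=\int_Yf_0\,\Rad\widehat\phi=\int_{\SL_2(\A)}f_0(eh)\,\widehat\phi(ewh)\,dh=\int_Y\widehat\phi\;\Rad f_0 .
$$
In the last step we replaced $h$ by $w^{-1}h=-wh$ and used that $f_0$ is even. These integrals converge absolutely because $\Rad|f_0|(y)\ll\|y\|^2$.
\end{proof}

\begin{cor}\label{cor:decay}
For $A\geq8$, $a\in\A^\times$, and $g_1,g_2$ in a compact subset of $G(\A)$,
$$
\sum_{\gamma\in M(F)-0}|\II(\Phi)(ag_1\gamma g_2)|\ll_A|a|^{-A}.
$$
\end{cor}

\begin{proof}
The functions $T\mapsto r(k)f((g_1Tg_2)^*)$ with $k\in K$ form a bounded set. By \eqref{fgamma} and \eqref{lattice},
$$
\sum_{\gamma\in M(F)-0}|f_{ag_1\gamma g_2}(y)|\ll|a|^{-A}\|y\|^{A-4}.
$$
This is integrable against $|\phi|$, because the finite part of $\|y\|$ is bounded on the support of $\phi$. Now apply Proposition \ref{prop:I}(1).
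\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Corollary \ref{cor:decay} gives absolute convergence. Integrate \eqref{constant} against $\phi$. By Proposition \ref{prop:I}(1) for $\Phi$ and (2) for $\Phi^{\sw}$, the result can be written
$$
\sum_{\gamma\in M(F)}\II(\Phi)(\gamma)=\int_Y(U_f)_N\,\phi+\II(\Phi)(0)+\II(\Phi^{\sw})(0).
$$
Subtract the same identity for $\Phi^{\sw}$. The last two terms cancel, and Lemma \ref{lem:poisson} yields
\begin{align}\label{exact}
\sum_{\gamma\in M(F)}\big(\II(\Phi)(\gamma)-\II(\Phi^{\sw})(\gamma)\big)=(\alpha-\beta)J(f).
\end{align}
Proposition \ref{prop:I}(3) gives $\II_{-1}(\Phi)(0)-\II_{-1}(\Phi^{\sw})(0)=(\alpha-\beta)\Sing(f)$. The theorem is now Proposition \ref{prop:count} multiplied by $\alpha-\beta$.
\end{proof}

\section{Zeta integrals}\label{sec:zeta}

From now on $B$ is a division algebra, so $M(F)=G(F)\sqcup\{0\}$. For $g_1,g_2\in G(\A)$ put
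$$
\KK(g_1,g_2):=J\big(T\mapsto f(g_1^{-1}Tg_2)\big).
$$
This function is smooth because $J$ is continuous. It is left invariant under $G(F)\times G(F)$, because the sum in Proposition \ref{prop:count} has this invariance and determines $J$.

Let $\lambda:=\omega(g_1g_2^{-1})$, and apply \eqref{exact} to the function $\Phi(x/\lambda,y,g_1^{-1}Tg_2)$. In \eqref{def:I} substitute $T\mapsto g_1Tg_2^{-1}$, which multiplies $p$ by $\lambda$ and $dT$ by $|\lambda|^4$. In the switched term also substitute $t\mapsto\lambda t$. We obtain
\begin{multline}\label{equiv}
|\lambda|^4\sum_{\gamma\in M(F)}\II(\Phi)(g_2^{-1}\gamma g_1)-|\lambda|\sum_{\gamma\in M(F)}\II(\Phi^{\sw})(\lambda^{-1}g_2^{-1}\gamma g_1)\\
=(\alpha-|\lambda|\beta)\,\KK(g_1,g_2).
\end{multline}
As in \cite[\S6]{Get20}, the functional equation now follows by Tate's argument.

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
For $x>0$ let $a:=\Delta(\sqrt x)$ and
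\begin{align*}
D(x)&:=\int_{[G]}\sum_{\gamma\in G(F)}\II(\Phi)(a\gamma g)\,\varphi(g)\,dg,\\
D'(x)&:=x^{-3}\int_{[G]}\sum_{\gamma\in G(F)}\II(\Phi^{\sw})(a^{-1}\gamma g^\vee)\,\varphi(g)\,dg .
\end{align*}
By Corollary \ref{cor:decay} we have $D(x)\ll x^{-A}$ and $D'(x)\ll x^{A-3}$ for every $A\geq4$, even with absolute values inside. The involution $g\mapsto g^\vee$ is an automorphism preserving $G(F)$ and the Haar measure. Unfolding thus gives
\begin{align*}
Z(\II(\Phi),s,\varphi)&=\int_0^\infty D(x)\,x^s\,dx&&(\re(s)>3),\\
Z(\II(\Phi^{\sw}),1-s,\varphi^\vee)&=\int_0^\infty D'(x)\,x^s\,dx&&(\re(s)<-2).
\end{align*}

Take $(g_1,g_2)=(ag,1)$ in \eqref{equiv} and integrate against $\varphi$. The terms $\gamma=0$ drop out, since $\varphi$ is orthogonal to the constants. By \eqref{homog} we have $\KK(ag,1)=x^2\KK(g,1)$, and so
$$
D(x)-D'(x)=c\,(\alpha x^{-2}-\beta x^{-1}),\qquad c:=\int_{[G]}\KK(g,1)\varphi(g)\,dg .
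$$
Consequently each of the two zeta integrals agrees, on its half plane, with
$$
\int_1^\infty D(x)\,x^s\,dx+\int_0^1D'(x)\,x^s\,dx+c\left(\frac{\alpha}{s-1}-\frac{\beta}{s}\right).
$$
Both integrals in this expression are entire.
\end{proof}

\section{The four-variable kernel}\label{sec:kernel}

Assume that $f$ satisfies \eqref{f:shape}. We restrict $\KK$ to $G(\A)^1\times G(\A)^1$ and view it as a function on $[G]\times[G]$. The next statement corresponds to \cite[Theorem 7.1]{Get20}, but $f_S$ need not be finite under a maximal compact subgroup.

\begin{thm}\label{thm:kernel}
If $\pi$ is unramified outside $S$, then $L^S(s,\pi,\rho)$ extends meromorphically to $\re(s)>\frac12$, with at most a simple pole at $s=1$. Summing over these $\pi$, one has
$$
\KK(g_1,g_2)=\sum_\pi\frac{\Res_{s=1}L^S(s,\pi,\rho)}{\zeta^S(2)}\,K_{\pi_2(f^\circ)}(g_1,g_2).
$$
The sum converges absolutely and uniformly on $[G]\times[G]$.
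\end{thm}

We first carry out the usual unramified computation. Let $\chi_\pi$ be the character by which the scalars $\A^\times<G(\A)$ act on $\pi$.

\begin{lem}\label{lem:unram}
Let $\re(s)>2$. The integral defining $\pi_{s+1}(f)$ converges absolutely. It vanishes if $\pi$ is ramified outside $S$, and otherwise
$$
\pi_{s+1}(f)=\frac{L^S(s,\pi,\rho)}{L^S(2s,\chi_\pi)}\,\pi_{s+1}(f^\circ).
$$
\end{lem}

\begin{proof}
Fix $v\notin S$ and write $q=q_v$, $\varpi=\varpi_v$. Let $M_n$ be the set of $g\in M(\OO_v)$ with $|\omega(g)|=q^{-n}$. By Hermite normal form, $M_n/G(\OO_v)$ is represented by the pairs of matrices each of the form
$$
\begin{pmatrix}\varpi^j&x\\0&\varpi^{n-j}\end{pmatrix},\qquad0\leq j\leq n,\quad x\in\OO_v/\varpi^j .
$$
There are $(1+q+\dots+q^n)^2$ pairs, which gives the convergence. The vanishing holds because $M_n$ is bi-invariant under $G(\OO_v)$.

An unramified $\pi_v$ is the spherical constituent of a representation induced from an unramified character of the diagonal torus. Extend this character to an unramified character of the diagonal torus of $\GL_2\times\GL_2$, with parameters $(a_1,a_2)$ and $(b_1,b_2)$. Then $L(s,\pi_v,\rho)=\prod_{i,j}(1-a_ib_jq^{-s})^{-1}$ and $\chi_\pi(\varpi)=a_1a_2b_1b_2$.

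Summing the spherical vector over our representatives shows that $\one_{M_n}$ acts on it by $q^nh_n(a)h_n(b)$, where $h_n(a):=\sum_{j=0}^na_1^ja_2^{n-j}$. The lemma follows from Cauchy's identity
$$
\sum_{n\geq0}h_n(a)h_n(b)\,q^{-ns}=\frac{1-a_1a_2b_1b_2\,q^{-2s}}{\prod_{i,j}(1-a_ib_jq^{-s})}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Fix $g_1\in G(\A)^1$ and a smooth $\pi$-isotypic function $\varphi$ on $[G]$. Put
$$
C(X):=\int_{[G]}\sum_{\gamma\in G(F)}f\left(\frac{g_1^{-1}\gamma g_2}{\Delta(\sqrt X)}\right)\varphi(g_2)\,dg_2,
$$
and write $\KK\varphi(g_1):=\int_{[G]}\KK(g_1,g_2)\varphi(g_2)\,dg_2$. The function $C$ vanishes for small $X$, because $|\omega|$ is bounded on the support of $f$ in $G(\A)$. For $X\geq1$, Proposition \ref{prop:count} gives
$$
C(X)=c'X^3+\KK\varphi(g_1)X^2+O(X^{3/2})
$$
with some constant $c'$. So $\int_0^\infty C(X)X^{-s-2}dX$ extends meromorphically from $\re(s)>2$ to $\re(s)>\frac12$. At $s=1$ it has at most a simple pole, with residue $\KK\varphi(g_1)$.

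On the other hand, this integral unfolds to $\pi_{s+1}(f)\varphi(g_1)$. If $\pi$ is ramified outside $S$ we conclude that $\KK\varphi=0$. Otherwise Lemma \ref{lem:unram} gives
$$
\int_0^\infty C(X)X^{-s-2}\,dX=\frac{L^S(s,\pi,\rho)}{L^S(2s,\chi_\pi)}\,\pi_{s+1}(f^\circ)\varphi(g_1).
$$
The denominator is holomorphic and nonzero for $\re(s)>\frac12$. The last factor is entire, and it is nonzero at $s=1$ for some choice of $f_S$, $\varphi$ and $g_1$. That choice proves the first assertion of the theorem. For an arbitrary choice we may now take residues:
\begin{align}\label{component}
\KK\varphi=\frac{\Res_{s=1}L^S(s,\pi,\rho)}{L^S(2,\chi_\pi)}\,\pi_2(f^\circ)\varphi .
\end{align}
By \eqref{homog}, $\KK(g_1,\cdot)$ is invariant under scalars of norm $1$. So both sides of \eqref{component} vanish unless $\chi_\pi=1$, and in all cases we may replace $L^S(2,\chi_\pi)$ by $\zeta^S(2)$.

Finally, $\KK$ is right invariant in each variable under a compact open subgroup $K'$ of the finite adelic points of $G$, and $[G]/K'$ is a compact manifold. The sum of the squares of a basis of the Lie algebra of $G(F_\infty)$ is an elliptic self-adjoint operator on this manifold, and it commutes with the isotypic projections. We can therefore choose an orthonormal basis of isotypic eigenfunctions $\varphi$. Since $\KK$ is smooth, its eigenfunction expansion
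$$
\KK(g_1,g_2)=\sum_\varphi\KK\varphi(g_1)\,\overline{\varphi(g_2)}
$$
converges absolutely and uniformly. Insert \eqref{component} and group the terms according to $\pi$.
\end{proof}

\section{The nonabelian trace formula}\label{sec:ntf}

We return to the setting of \S\ref{ssec:ntf}. The remaining step is the unfolding of \cite[\S8]{Get20}.

\begin{proof}[Proof of Theorem \ref{thm:ntf}]
For $g\in G_0(\A_{F_0})$ we have $\omega(\theta(g))=\omega(g)$. As $\Phi$ is standard, \eqref{equiv} becomes
$$
\KK(\theta(g),g)=\sum_{\gamma\in M(F)}\big(\II(\Phi)-\II(\Phi^{\sw})\big)(g^{-1}\gamma\theta(g)).
$$
Integrate over the compact space $[G_0]$. By Theorem \ref{thm:kernel} the left side gives the absolutely convergent sum $\sum_\pi\mathrm{ntr}\,\pi(f^\circ)$.

On the right, the sums of $|\II(\Phi)|$ and of $|\II(\Phi^{\sw})|$ are bounded on $[G_0]$ by Corollary \ref{cor:decay}. We may therefore integrate one $\theta$-conjugacy class at a time, and the resulting series converges absolutely. The term $\gamma=0$ gives $\mathrm{meas}([G_0])(\II(\Phi)(0)-\II(\Phi^{\sw})(0))$. The class of $\gamma\in G(F)$ gives
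\begin{multline*}
\int_{A_GG_{0\gamma}(F_0)\backslash G_0(\A_{F_0})}\big(\II(\Phi)-\II(\Phi^{\sw})\big)(g^{-1}\gamma\theta(g))\,dg\\
=\mathrm{meas}([G_{0\gamma}])\big(\mathrm{TO}_\gamma(\II(\Phi))-\mathrm{TO}_\gamma(\II(\Phi^{\sw}))\big).
\end{multline*}
Summing over the classes proves the theorem.
\end{proof}

\end{document}
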